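# From the Pearcey to the Airy process in total variation, up to infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Cafasso and van Moerbeke showed that, at large Pearcey time $\tau$, gap probabilities of the Pearcey process at two nearby times agree with those of the Airy process up to $O(\tau^{-4/3})$. We prove convergence in total variation, uniformly in the number of observation times, and determine the exponent of the rate for time windows of every sufficiently large length. On bounded windows the distance has exact order $\tau^{-4/3}$. For the entire future $[\tau,\infty)$ it is $\tau^{-2/3+o(1)}$. Consequently, the two processes can be coupled so that their points near the edge coincide exactly from some finite random time on.

## 1. Introduction

The Pearcey process $\mathcal P(\tau)$ [TW, OR] is the determinantal process with kernel
$$
\frac1{(2\pi i)^2}\int_{X_+\cup X_-}\!dU\int_{i\mathbb R}dU'\,\frac{e^{f_{\tau,\xi}(U)-f_{\tau',\xi'}(U')}}{U-U'}-\mathbf 1_{\tau<\tau'}\frac{e^{-(\xi-\xi')^2/2(\tau'-\tau)}}{\sqrt{2\pi(\tau'-\tau)}}. \tag{1.1}
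$$
Here $f_{\tau,\xi}(U)=U^4/4-\tau U^2/2+\xi U$. The contour $X_+$ runs from $e^{-i\pi/4}\infty$ to $e^{i\pi/4}\infty$ in the right half-plane, and $X_-=-X_+$.

The stationary Airy line ensemble $\mathcal A(t)=\{\mathcal A_1(t)>\mathcal A_2(t)>\cdots\}$ has kernel
$$
K(s,x;t,y)=\Big(\mathbf 1_{s\ge t}\int_0^\infty-\mathbf 1_{s<t}\int_{-\infty}^0\Big)e^{-\lambda(s-t)}\operatorname{Ai}(x+\lambda)\operatorname{Ai}(y+\lambda)\,d\lambda .
$$
We use the spatial scaling of [ACvM, Proposition 2.1], together with a global clock:
$$
\mathcal X_t=\frac{\frac2{27}(3\tau)^{3/2}-\mathcal P(\tau)}{(3\tau)^{1/6}},\qquad t=\frac{(3\tau)^{2/3}}4 .
$$

### Previous results

The main theorem of Adler, Cafasso and van Moerbeke [ACvM] concerns two Pearcey times tending to infinity and satisfying, for fixed $t_1<t_2$,
$$
\frac{\tau_2-\tau_1}{2(t_2-t_1)}=(3\tau_1)^{1/3}+\frac{t_2-t_1}{(3\tau_1)^{1/3}}+\frac{2t_1t_2}{3\tau_1}+O(\tau_1^{-5/3}). \tag{1.2}
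$$
It says that the probability that $\mathcal X$ avoids a fixed interval at each of these times equals its Airy counterpart up to $O(\tau_1^{-4/3})$.

Bertola and Cafasso [BC] proved that the one-time gap probability along both branches of the cusp factorizes asymptotically into two Airy determinants. Neuschel and Venker [NV] studied an extended kernel interpolating between the two processes. To my knowledge, [ACvM] remains the best quantitative multi-time result, and all previous results concern a fixed number of times at bounded distance on the clock $t$.

### New results

Put
$$M(t)=(\log t)^{2/5},\qquad I(t)=[-M(t),M(t)^2].$$
Let $d(T,L)$ be the supremum, over **all** finite sets of times $t_j\in[T,T+L]$, of the total variation distance between the laws of $(\mathcal X_{t_j}\cap I(t_j))_j$ and $(\mathcal A(t_j)\cap I(t_j))_j$. Define $d_M(T,L)$ in the same way with a constant $M\ge1$ in place of $M(t)$.

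**Theorem 1.** There is an absolute constant $L_0$ such that the following holds.

**(a)** For every $\varepsilon>0$, all $T\ge T_0(\varepsilon)$ and all $L_0\le L\le\infty$,
$$
\frac{\min(L,T)}{T^{2+\varepsilon}}\le d_1(T,L)\le d(T,L)\le\frac{\min(L,T)}{T^{2-\varepsilon}} .
$$
In particular, $d(T,\infty)=T^{-1+o(1)}=\tau^{-2/3+o(1)}$.

**(b)** For fixed $M\ge1$ and $L<\infty$, we have $d_M(T,L)=O(T^{-2})=O(\tau^{-4/3})$. If $L\ge L_0$, then $d_M(T,L)\ge cT^{-2}$ for large $T$. This lower bound is already attained by a gap probability involving at most two times.

Condition (1.2) makes the clock difference equal to $t_2-t_1+O(\tau_1^{-4/3})$. So (b) contains the estimate of [ACvM], extends it to all events at arbitrarily many times, and shows that its exponent is optimal. Part (a) removes every restriction on the separation of the times.

**Corollary 2.** Fix a countable set $\mathbb T\subset[3,\infty)$, for example the rationals. There is a coupling of $(\mathcal X_t)_{t\in\mathbb T}$ and $\mathcal A$, and a random time $T^*$ with $\mathbb P(T^*>T)\le T^{-1+o(1)}$, such that
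$$\mathcal X_t\cap I(t)=\mathcal A(t)\cap I(t)\qquad\text{for all } t\in\mathbb T,\ t\ge T^*.$$
Almost surely, for each $k$ and all sufficiently large $t\in\mathbb T$, the $k$ largest points of $\mathcal X_t\cap I(t)$ are exactly $\mathcal A_1(t),\dots,\mathcal A_k(t)$.

As in [ACvM], we treat one branch of the cusp.

### Method

We slide the observation window to infinity and differentiate the law. Section 3 bounds such derivatives in total variation, independently of the observation times. On long windows the resulting bound is not integrable. However, the non-integrable part is the generator of a Gaussian random shift of the whole configuration (Section 4). The Brownian Gibbs property shows that this shift is almost undetectable (Section 5).

Several ideas are borrowed. Section 3 uses the Eynard–Mehta algebra [BR], Jordan–Wigner signs, and a conjugation in the spirit of McBryan and Spencer [MS]. Identity (2.7) was suggested by the boson–fermion correspondence. Section 5 bounds Fisher information by three derivatives, in the manner of Glaeser's inequality and of Bobkov [Bo].

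We quote the following facts about $\mathcal A$.

* **(A1)** [CH] Given everything else, the curves $\mathcal A_i(t)-t^2$, $i\le k$, on a bounded interval are Brownian bridges of variance 2, conditioned to avoid each other and curve $k+1$.
* **(A2)** [DV, Theorem 1.5] On $[0,1]$ we have $|\mathcal A_k(t+\delta)-\mathcal A_k(t)|\le \mathcal C_k\sqrt{\delta\log(2/\delta)}+2\delta$, where $\mathbb P(\mathcal C_k>y)\le e^{Ck-cy^2}$.
* **(A3)** [DV, Theorem 3.1, in the edge limit] For $y>0$, $\mathbb P(\mathcal A_1(0)>y)\le Ce^{-cy^{3/2}}$ and $\mathbb P(\mathcal A_k(0)<-y)\le C_ke^{-c_ky^3}$.
* **(A4)** [HKPV, So] For $y\ge0$, the number of points of $\mathcal A(0)$ above $-y$ is a sum of independent Bernoulli variables, with mean $\frac2{3\pi}y^{3/2}+O(1)$.

## 2. The kernel

### Conventions

We treat two cases together: the *growing case* $M(t)=(\log t)^{2/5}$, and the *constant case*, in which $M$ is a sufficiently large constant. Let $r$ be large and $1\le L<\infty$. For $j\le8$ put
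$$\Omega_j=\{(t,x):\ r-j\le t\le r+L+j,\ \ -M(t)-j\le x\le M(t)^2+j\}.$$

We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le e^{CM(t_*)^2}Y$. Here $t_*$ is the largest of $r$ and the time variables present. Constants never depend on $r$, on the observation times, or on the parameter $\zeta$ below.

In the growing case the constants are also independent of $L$, the factor lost is $t_*^{o(1)}$, and $\log t_*\prec1$. In the constant case they may depend on $M$ and, in Section 4, on $L$.

Define
$$
\kappa(s,t)=\frac{\max(s/t,t/s)^{1/8}}{1+|s-t|},\qquad \sigma(s,t)=1+\frac{\mathbf 1_{0<t-s<1}}{\sqrt{t-s}},\qquad \bar\kappa=\kappa\sigma,
$$
$$
h(t)=r^{1/4}t^{-3/4},\qquad H(s,t)=h(s)h(t)\sigma(s,t).
$$
Since $t/s\le1+t-s$ for $1\le s\le t$, the function $-\log\kappa$ is a metric on $[1,\infty)$, and
$$\kappa(s,t)h(t)\le h(s).\tag{2.1}$$

### Exact form of the kernel

Let $b_t=(4t)^{1/4}$ and $a_t=b_t^3/3$. Then $\tau=3a^2$ and $da/dt=1/b=(3a)^{-1/3}$. Substitute $\xi=2a^3-bx$ and $U=a+u/b$. Up to a function of $(t,x)$ alone, $f_{\tau,\xi}(U)$ becomes
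$$S_t(u,x)=\frac{u^3}3-xu+\frac{u^4-x^2}{16t}.$$
After conjugation by a positive function, $\mathcal X$ therefore has kernel $G=\tilde G-p$, where
$$
\tilde G(s,x;t,y)=\frac1{(2\pi i)^2}\iint e^{S_s(u,x)-S_t(v,y)}\frac{du\,dv}{Q},\qquad
p=\mathbf 1_{s<t}\frac{\sqrt{b_sb_t}}{2\pi i}\int_{i\mathbb R}e^{S_s-S_t}\Big|_{U=U'}dU' .
$$
Here $U=a_s+u/b_s$, $U'=a_t+v/b_t$, and
$$
Q=D+\rho u-v/\rho,\qquad \rho=(t/s)^{1/8},\qquad D=\sqrt{b_sb_t}\,(a_s-a_t).
$$
With $\lambda=\log(s/t)$ we have
$$
\frac{D}{s-t}=\frac{4\sinh(3\lambda/8)}{3\sinh(\lambda/2)}\le 1,\qquad 1+|D|\asymp\frac1\kappa,\qquad \rho^{\pm1}\le C(1+|D|)^{1/7}. \tag{2.2}
$$

Put
$$\mathcal D=\partial_t+\partial_x^2-x-V(t,x),\qquad V=\frac{5x^2}{64t^2}.$$
At fixed $U$ we have $\partial_tu=u/(4t)-1$. Direct differentiation then shows that $\mathcal D$ annihilates $b^{1/2}e^{S}$ and that its transpose annihilates $b^{1/2}e^{-S}$.

Thus $p$, the transformed heat kernel, is the Feynman–Kac kernel of Brownian motion of variance 2 killed at rate $x+V$. Viewing kernels as operators on space-time, we have, as distributions,
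$$\mathcal DG=G\mathcal D=I. \tag{2.3}$$

Write $M_t=M(t)$. Call $(s,t)$ *close* if $0<t-s\le3/M_t$. Let $G^\circ=\tilde G$ for close pairs and $G^\circ=G$ otherwise. Set
$$\omega_t(x)=e^{x^2/16t}\big(e^{-x/M_t}+e^{-2x/M_t}\big)+e^{-t^{1/3}+C|x|^{3/2}}.$$

**Lemma 3.** For large $s,t$ and all real $x,y$, the function $G^\circ(s,x;t,y)$ is an integral of products $\phi(x)\psi(y)$, with $|\phi|\le\omega_s$ and $|\psi|\le\omega_t$, against a measure of mass at most $C\kappa(s,t)\sqrt{M_sM_t}$. In particular, $G\prec\bar\kappa$ on $\Omega_8^2$.

Moreover, $G(s+r,x;t+r,y)\to K(s,x;t,y)$ as $r\to\infty$, locally uniformly in $x,y$.

*Proof.* Let $\vartheta=2$ if $t-s\le3/M_t$, and $\vartheta=1$ otherwise. We use the following contours.

* The variable $v$ runs over the line $\operatorname{Re}v=-\vartheta/M_t$.
* The contour $X_+$ is the segment $\operatorname{Re}u=\vartheta/M_s$, $|\operatorname{Im}u|\le s^{1/4}$, continued by rays in the directions $e^{\pm i\pi/4}$.
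* The contour $X_-$ is $u=-4s+z$, with $\arg z=\pm3\pi/4$.

On the line, $-\operatorname{Re}S_t(v,0)\le C-(\operatorname{Im}v)^2/M_t$. On $X_+$ we have $\operatorname{Re}(u^4)\le C+4\sqrt s\,(\operatorname{Im}u)^2$, and hence
$$\operatorname{Re}S_s(u,0)\le C-\tfrac12\operatorname{Re}u\,(\operatorname{Im}u)^2.$$
On $X_-$, the function $S_s(u,0)=-\frac{16}3s^3+2sz^2-\frac23z^3+\frac{z^4}{16s}$ has real part at most $-c|u|^3$. So on the four rays,
$$|u|\ge s^{1/4},\qquad \operatorname{Re}S_s(u,x)\le C-c|u|^2/M_s+C|x|^{3/2}. \tag{2.4}$$

*The segment.* Here $\operatorname{Re}Q=D+\vartheta\big(\rho/M_s+1/(\rho M_t)\big)$. By (2.2), this is positive when $\vartheta=2$ and negative when $\vartheta=1$. In both cases
$$|\operatorname{Re}Q|\ge c(|D|+1/M_t). \tag{2.5}$$
Integrate $1/|Q|$ against the two Gaussian factors. The result is at most $C\sqrt{M_sM_t}/|D|$ if $|D|\ge1$, and at most $C\sqrt{M_s}\log M_t$ otherwise. This is the required bound.

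*The rays.* If $|D|$ is large and $|Q|\le|D|/2$, taking real parts gives $\rho|u|\ge|D|/4$, so that $\kappa|u|^2\ge c$. Thus in all cases
$$1/|Q|\le C\kappa|u|^2(1+1/|Q|).$$
Also $\iint_{|Q|\le1}|du||dv|/|Q|\le C$, because the rays are transversal to the line. By (2.4), the rays satisfy the required bound with the second term of $\omega_s$.

*The residue.* If $\vartheta=2$, the deformation crosses no pole. If $\vartheta=1$, the line meets the rays at two points $U_0,\bar U_0$. The residue at $U=U'$ cancels the part of the integral for $p$ lying between these points.

On the two remaining half-lines, the modulus of the integrand of $p$ is its modulus at $U_0$ times
$$\exp\Big(-\tfrac12\big(\tau(t)-\tau(s)\big)\big((\operatorname{Im}U')^2-(\operatorname{Im}U_0)^2\big)\Big).$$
We have $b_sb_t/(\tau(t)-\tau(s))\le CM_t$. At $U_0$ we have (2.4) and $\kappa|u|^2\ge c$. So this term satisfies the same bound as the rays.

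For close pairs, $p\prec(t-s)^{-1/2}$ on $\Omega_8^2$ by Feynman–Kac. This gives $G\prec\bar\kappa$.

For the limit, take $M$ constant and so large that the pair is not close. Dominated convergence gives
$$\frac1{(2\pi i)^2}\iint\frac{e^{u^3/3-xu-v^3/3+yv}}{s-t+u-v}\,du\,dv \tag{2.6}$$
over vertical lines. The denominator has positive real part for $s\ge t$ and negative real part for $s<t$. Writing its reciprocal as a Laplace integral gives $K$. ∎

### Derivatives along time translation and along shifts

Write $\dot G=(\partial_s+\partial_t)G$, and use the dot likewise for other functions. For $\zeta>0$ define
$$
\Theta(t)=\frac{a_r}{a_t+\zeta},\qquad \eta=\Theta(r),\qquad g_t=\sqrt{-\Theta'(t)},\qquad m(d\zeta)=\frac{\sqrt3}{2\pi a_r^2}(3\zeta)^{-1/3}d\zeta .
$$
Then
$$\Theta(s)-\Theta(t)=-g_sg_tD,\qquad -\tfrac78\le tg'/g\le-\tfrac18.$$
For $t\ge r-8$ we also have $g_t\le Ch(t)$ and $g_t/t\le C\eta h(t)/r$.

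The beta integral gives $\int\Theta(t)\,dm=a_r^{-1}(3a_t)^{-1/3}$. Hence
$$\int\eta\,dm=\frac3{4r},\qquad\int\Theta(s)\Theta(t)\,dm=-\frac{\dot a_s-\dot a_t}{a_s-a_t},\qquad\int\Theta(t)^2dm=\frac1{4t}.$$
It follows that $\dot D/D=\frac12\int(\Theta(s)-\Theta(t))^2dm$. Equivalently,
$$(\partial_s+\partial_t)\frac1D+\frac12\int g_s^2g_t^2D\,dm=0, \tag{2.7}$$
where both terms are understood to vanish at $s=t$.

Define
$$A=\Theta(t)-\Theta'(t)\partial_x+\tfrac12\Theta''(t)x,\qquad G_\theta=e^{\theta A}Ge^{-\theta A}.$$
The operator $e^{\theta A}$ is a translation in $x$ followed by multiplication by a positive function. So $G_\theta$ is a correlation kernel for $\mathcal X_t+\theta\Theta'(t)$. Let $G',G''$ be its first two derivatives at $\theta=0$.

One computes $e^{\theta A}\mathcal De^{-\theta A}=\mathcal D-\theta q-\frac{\theta^2}2q_1$, where
$$q=[\mathcal D,A]=\tfrac12\Theta'''x-\Theta'V_x,\qquad q_1=-\Theta'q_x,\qquad q,q_1\prec g_t^2/t^2 .$$
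Differentiating (2.3) gives
$$\mathcal D\dot G=\dot VG,\qquad \mathcal DG'=qG,\qquad \mathcal DG''=2qG'+q_1G. \tag{2.8}$$
The same identities hold with the order of every product reversed.

**Lemma 4.** On $\Omega_8^2$,
$$
\begin{aligned}
\dot G&=\operatorname{Ai}(x)\operatorname{Ai}(y)\,(\partial_s+\partial_t)D^{-1}+O_\prec(H/r^2),\\
G'&=-\operatorname{Ai}(x)\operatorname{Ai}(y)\,g_sg_t+O_\prec(\eta H/r),\\
G''&=\operatorname{Ai}(x)\operatorname{Ai}(y)\,g_s^2g_t^2D+O_\prec(\eta H/r).
\end{aligned}
$$
Consequently, by (2.7), $\dot G+\frac12\int G''dm\prec H/r^2$.

*Proof.* Put $t_\wedge=\min(s,t)$. Let $O^*(X)$ denote a quantity bounded by $X$ times a fixed polynomial in $|u|,|v|,M_s,M_t$.

*Reduction to the segment.* For close pairs, differentiate the Feynman–Kac formula. This gives $\dot p\prec t^{-3}\sigma$ and $p',p''\prec g_t^2t^{-2}\sigma$, both within the stated errors. So it suffices to treat $G^\circ$.

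Differentiate with the contours frozen in the $(U,U')$-plane. For $\dot G$, the integrand is multiplied by $O^*(1)$. For $G'$, it is multiplied by
$$\Gamma=-g_sg_tD-g_s^2u+g_t^2v+l_sx-l_ty,\qquad l_t=\frac{\Theta'(t)}{8t}+\frac{\Theta''(t)}2=O(g_t^2/t).$$
For $G''$, it is multiplied by $\Gamma^2+g_s^2l_s-g_t^2l_t$. The last two multipliers are $O^*(g_sg_t/\kappa)$.

By the proof of Lemma 3, the rays and the residue therefore contribute $O_\prec(\kappa e^{-s^{1/3}})$ to $\dot G$, and $O_\prec(g_sg_te^{-s^{1/3}})$ to $G'$ and $G''$. These terms are negligible. So are boundary terms at the ends of the segment, and hence on the segment we may differentiate at fixed $u,v$.

Write $\langle\Xi\rangle=(2\pi i)^{-2}\iint e^{S_s-S_t}\,\Xi\,du\,dv$, with $u$ restricted to the segment. Then
$$\langle O^*(X)\rangle\prec X,\qquad\langle1\rangle=\operatorname{Ai}(x)\operatorname{Ai}(y)+O_\prec(1/t_\wedge),\qquad 1/Q=O^*(\kappa).$$

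*The shifts.* Considering separately whether or not $s/t\in[\frac12,2]$, we find
$$|\rho-g_s/g_t|+|\rho^{-1}-g_t/g_s|+\frac{|l_s|+|l_t|}{g_sg_t}\le C\,\frac{1+|D|}{t_\wedge}.$$
Hence $\Gamma=-g_sg_tQ\,(1+O^*(1/t_\wedge))$. Since $g_sg_t|D|\le C$ and $g_sg_t\rho^{\pm1}\le C/t_\wedge$, we also get
$$(\Gamma^2+g_s^2l_s-g_t^2l_t)/Q=g_s^2g_t^2D+O^*(g_sg_t/t_\wedge).$$
As $g_sg_t/t_\wedge\le C\eta H/r$, the formulas for $G'$ and $G''$ follow.

*Time translation.* Put $\delta=s-t$. We must estimate
$$
\Big\langle-\frac{\dot D}{Q^2}-\frac{u^4-x^2}{16s^2Q}+\frac{v^4-y^2}{16t^2Q}-\frac{\delta(\rho u+v/\rho)}{8stQ^2}\Big\rangle. \tag{2.9}
$$
Suppose first that $s/t\notin[\frac12,2]$. Then $|\dot D/D|+\rho^{\pm1}/|D|\le C/t_\wedge$. So (2.9) equals $-\operatorname{Ai}(x)\operatorname{Ai}(y)\dot D/D^2+O_\prec(\kappa/t_\wedge^2)$. In this range $\kappa/t_\wedge^2\le CH/r^2$.

Now suppose that $s/t\in[\frac12,2]$. By (2.2), $D-\delta=O(|\delta|^3/t^2)$ and $\dot D=O(|\delta|^3/t^3)$. So the first term of (2.9) gives the main term, with error $O_\prec(t^{-3})$.

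In the other three terms, replace $s$ by $t$ in the coefficients, $\delta$ by $D$, $\rho$ by $1$, and $Q$ by $Q_0=D+u-v$. This costs $O_\prec(t^{-3})$, since $Q_0$ also satisfies (2.5).

Up to terms with an extra factor $O^*(1/t)$, integration by parts replaces $(u^2-x)\Xi$ by $-\partial_u\Xi$, and $(v^2-y)\Xi$ by $\partial_v\Xi$. The three terms thus become
$$
\frac1{16t^2}\Big\langle\frac{2(u+v)}{Q_0}-\frac{u^2+x-v^2-y+2D(u+v)}{Q_0^2}\Big\rangle=\frac1{16t^2}\Big\langle\frac{(u^2-x)-(v^2-y)}{Q_0^2}\Big\rangle .
$$
Since $(\partial_u+\partial_v)Q_0=0$, one more integration by parts shows that this is $O_\prec(t^{-3})$. Finally, $t^{-3}\le CH/r^2$. ∎

## 3. A bound independent of the observation times

Let $\mathcal O\subset\Omega_1$ be a finite union of compact intervals, each lying in one time slice.

Symmetric functions $\varrho_k$ on $\mathcal O^k$, $k\ge0$, with $|\varrho_k|\le C^{k+1}k^{k/2}$ define a finite signed measure $\nu$ on finite configurations by
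$$\int\prod(1+f)\,d\nu=\sum_k\frac1{k!}\int\varrho_kf^{\otimes k}.$$
Its Janossy densities are $\sum_l\frac{(-1)^l}{l!}\int\varrho_{k+l}$.

By Hadamard's inequality, this applies to $\varrho_k=\det[R(o_i,o_j)]$ for any bounded kernel $R$. Call the resulting measure $\mu_R$. The map $R\mapsto\mu_R$ is entire from the supremum norm to the total variation norm $\|\cdot\|$. Let $\partial\mu[\cdot]$ and $\partial^2\mu[\cdot,\cdot]$ be its derivatives at $R=G$.

Let $n\le2$. For $i\le n$, take points $z_i=(s_i,x_i)$ and $z_i'=(s_i',x_i')$ in $\Omega_8$, off the time slices of $\mathcal O$. Define $\nu_{z,z'}$ by the bordered determinants
$$\varrho_k(o)=\det\begin{pmatrix}G(z,z')&G(z,o)\\G(o,z')&G(o,o)\end{pmatrix}.$$

**Proposition 5.** Uniformly in $\mathcal O$,
$$\|\nu_{z,z'}\|\prec\sum_{\pi\in \mathfrak S_n}\prod_i\bar\kappa(s_i,s'_{\pi(i)}).$$

*Proof.* Since $G$ is continuous on $\{s\ge t\}$ and on $\{s<t\}$, we may assume that the $2n$ *marked* times $s_i,s_i'$ are distinct.

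**Step 1: finitely many paths.** Let
$$c_N=(2N)^{1/4},\qquad \Pi(U)=(1-U^2/c_N^2)^N,\qquad \Lambda(U)=\Pi(U)e^{c_N^2U^2/2}.$$
Then $\Lambda(U)\to e^{-U^4/4}$. In (1.1), replace $e^{U^4/4-U'^4/4}$ by $\Lambda(U')/\Lambda(U)$. Replace $X_\pm$ by the clockwise boundaries of $\pm\{|\arg U|\le\pi/4,\ 1\le|U|\le2c_N\}$. Let $G_N=\tilde G_N-p$ be the resulting kernel in our coordinates.

On these contours $|1/\Lambda|\le Ce^{-c|U|^4}$. On $i\mathbb R$ we have $|\Lambda|\le e^{-c\min(|U|^4,c_N^2|U|^2)}$. By dominated convergence, at fixed times $\tilde G_N\to\tilde G$ locally uniformly. The convergence also holds in trace norm after multiplying on both sides by $e^{-x^2/2}$.

Write $\frac{\Pi(U')-\Pi(U)}{U'-U}=\sum_{j<2N}\Pi_j(U)U'^j$. The double integral equals $\sum_j\phi_j(\tau,\xi)\psi_j(\tau',\xi')$, where
$$
\phi_j=\frac1{2\pi i}\oint\frac{\Pi_j(U)}{\Pi(U)}e^{-(\tau+c_N^2)U^2/2+\xi U}dU,\qquad
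\psi_j=\frac1{2\pi i}\int_{i\mathbb R}U^je^{(\tau'+c_N^2)U^2/2-\xi' U}dU .
$$
The first integral runs counterclockwise around $\pm c_N$. At equal times, Hermite interpolation gives $\int\psi_i\phi_j=\frac1{2\pi i}\oint U^i\Pi_j/\Pi=\delta_{ij}$.

The $\phi_j$ span the functions $\xi^je^{\pm c_N\xi}$, $j<N$. The $\psi_j$ span the polynomials of degree less than $2N$ times a Gaussian. Both families are Chebyshev systems, so their determinants have constant sign on ordered configurations.

In our coordinates, write $\tilde G_N=\Phi\Psi$. The kernel $p$ propagates $\Phi$ backward in time and $\Psi$ forward.

**Step 2: signs.** Let $\mathsf w(t,x)$ be bounded and equal to 1 except at finitely many times. Let $p^{\mathsf w}$ be the kernel $p$ with the factors $\mathsf w$ inserted at strictly intermediate times.

Form a square matrix as follows. Its rows are the $z_i$ and the functions $\Psi$ at an early time. Its columns are the $z_i'$ and the functions $\Phi$ at a late time. Its entries are the pairings through $p^{\mathsf w}$. Call its determinant $\Delta(\mathsf w)$.

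For $f$ supported on $\mathcal O$, the matrix for $\mathsf w=1+f$ is the Schur complement of the unipotent last block in
$$\begin{pmatrix}p(z,z')&\Phi(z)&p(z,\cdot)f\\ \Psi(z')&I&\Psi f\\-p(\cdot,z')&-\Phi&I-pf\end{pmatrix}.$$
Eliminating the middle block instead gives
$$\Delta(1+f)=(-1)^n\int\prod(1+f)\,d\nu^N_{z,z'},$$
where $\nu^N$ is defined using $G_N$.

On the other hand, Andréief's identity writes $\Delta(\mathsf w)$ as an integral over ordered configurations at the successive times. The integrand is $\prod\mathsf w$ times two boundary determinants and a product of Karlin–McGregor determinants. The point $x_i$ is appended to the rows of the determinant following time $s_i$. The point $x_i'$ is appended to the columns of the determinant preceding time $s_i'$.

Karlin–McGregor determinants with ordered arguments are nonnegative. Sorting the appended points produces, up to a constant sign, the factor $\prod\mathsf w_*$, where
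$$\mathsf w_*(s_i,x)=\operatorname{sgn}(x_i-x),\qquad \mathsf w_*(s_i',x)=\operatorname{sgn}(x_i'-x),$$
and $\mathsf w_*=1$ at other times. Therefore
$$\|\nu^N_{z,z'}\|\le|\Delta(\mathsf w_*)|. \tag{3.1}$$
The right side does not involve $\mathcal O$.

**Step 3: localizing the signs.** Choose a finite grid $t_0<t_1<\cdots$ that starts just before the first marked time and ends just after the last. Take steps $\delta_k\in[4/M_{t_k},20/M_{t_k}]$, keeping each $t_k$ at distance at least $1/(2M_{t_k})$ from the marked times. No pair of grid times is close.

Call a block $[t_k,t_{k+1}]$ *marked* if it contains a marked time. There are at most four marked blocks.

Whenever an odd number of marked times precede $t_k$, insert $1=\operatorname{sgn}(\log^2t_k-x)^2$ at time $t_k$. Assign one of these two factors to each adjacent block. A path traversing any block now collects an *even* number of signs.

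Let $Y_k$ be the convex hull of $\log^2t_k$, $\log^2t_{k+1}$ and the marked positions in block $k$. The product of the signs equals 1 unless the path meets $Y_k$. So the propagator across the block is $p(t_k,t_{k+1})+\mathcal W_k$, where $|\mathcal W_k|$ is at most twice the Feynman–Kac kernel of the paths meeting $Y_k$.

We work on $\bigoplus_kL^2(\mathbb R)$, and let $\mathcal W$ be the operator with superdiagonal blocks $\mathcal W_k$. Introduce three more signed propagators:

* $\alpha_i$, from $z_i$ to the next grid time;
* $\beta_j$, from the preceding grid time to $z_j'$;
* $\gamma_{ij}$, from $z_i$ to $z_j'$ if they lie in the same block, and $0$ otherwise.

Each is bounded in modulus by $p$. Put $P=I+p$ on the grid. The matrix defining $\Delta(\mathsf w_*)$ is the Schur complement of the last block in
$$\begin{pmatrix}\gamma&0&\alpha\\ \Psi\beta&I&\Psi\mathcal W\\-P\beta&-\Phi&I-P\mathcal W\end{pmatrix}.$$
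Multiply the last block row by $B=(I-\mathcal W)^{-1}$ and eliminate the middle block. This gives
$$\Delta(\mathsf w_*)=\det\begin{pmatrix}\gamma&\alpha\\B(G_N-I)\beta&I+BG_N\mathcal W\end{pmatrix}. \tag{3.2}$$

Conjugate by the weights $\mathsf e_k(x)=\exp(-\operatorname{dist}(x,Y_{k-1}\cup Y_k)^2)$. The bounds below and Step 1 show that (3.2) is then a Fredholm determinant, and that we may let $N\to\infty$ in (3.1) and (3.2). It remains to bound (3.2) with $G$ in place of $G_N$.

**Step 4: estimates.** Consider a path in block $k$ that meets $Y_k$ and has oscillation $O$. Since $V\ge0$, its Feynman–Kac weight times $\mathsf e_k^{-1}\mathsf e_{k+1}^{-1}$ is at most $\exp(2O^2+O-\delta_k\min Y_k)$. The step $\delta_k$ is small, so Schur's test gives
$$\|\mathsf e_k^{-1}\mathcal W_k\mathsf e_{k+1}^{-1}\|\le Ce^{-\delta_k\min Y_k}.$$
This is at most $C$ for marked blocks and at most $t_k^{-10}$ for the others. The marked part of $\mathcal W$ has vanishing fifth power. Hence $\mathsf e^{-1}\mathcal W\mathsf e^{-1}$ and $\mathsf eB\mathsf e^{-1}$ have bounded norms.

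The Gaussian bound on $p$ gives
$$\|\alpha_i\mathsf e^{-1}\|_2\prec1,\qquad \|\mathsf e^{-1}\beta_j\|_2\prec1,\qquad \gamma_{ij}\prec\bar\kappa(s_i,s_j').$$
Also, $\|\mathsf e_k\omega_{t_k}\|_2$ is at most $C\sqrt{M_{t_k}}$ at endpoints of marked blocks, and at most $t_k^{-10}$ elsewhere.

Let $\lambda(t)>0$ satisfy $\kappa(s,t)\lambda(s)/\lambda(t)\le1$ for all $s,t$. Conjugation by $\lambda$ changes the bounds on $\mathcal W$ and $B$ only by constants. Lemma 3 gives the trace norm bound
$$\|\lambda\mathsf eG\mathsf e\lambda^{-1}\|_1\le C\Big(\sum_k\sqrt{M_{t_k}}\,\|\mathsf e_k\omega_{t_k}\|_2\Big)^2\le CM(t_*)^2 .$$

Expand (3.2) in the entries of $\gamma$. Each coefficient is a determinant of the same form with zero corner, involving equally many of the $z_i$ and the $z'_j$. Normalize its border rows and columns, and apply $|\det(I+X)|\le e^{\|X\|_1}$. The coefficient is then
$$O_\prec\Big(\prod_j\lambda(s_j')\Big/\prod_i\lambda(s_i)\Big),$$
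with the products taken over the points involved.

The condition on $\lambda$ says that $\log\lambda$ is 1-Lipschitz for the metric $-\log\kappa$. By Kantorovich–Rubinstein duality, for each coefficient we can choose $\lambda$ so that this ratio equals $\max_\pi\prod_i\kappa(s_i,s'_{\pi(i)})$. Together with the bound on $\gamma$, this proves the proposition. ∎

## 4. An approximate heat equation for the law

Let $J=[r-8,r+L+8]$. Splitting the first integral at $s/2$ and $2s$ gives
$$\int_J\big(\bar\kappa(s,t)+\bar\kappa(t,s)\big)h(t)\,dt\prec h(s),\qquad\int_Jh^2\prec\frac{\min(L,r)}r. \tag{4.1}$$
The exponent $3/4$ in $h$ lies strictly between $1/2$ and $7/8$. So these bounds remain valid with a factor $e^{CM(t)^2}$ under the integrals.

A *source of size $\mathfrak s$* is an operator $W$ supported in $\Omega_8^2$ that is the sum of a multiplication by a function $O_\prec(\mathfrak sh^2)$ and an integral kernel $O_\prec(\mathfrak sH)$.

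The singular part of $\sigma$ is integrable, and its convolution with itself is bounded. Thus (2.1) and (4.1) give, for compositions,
$$\bar\kappa|W|\prec\mathfrak sH,\qquad |W|\bar\kappa\prec\mathfrak sH,\qquad GWG\prec\mathfrak s\,h\otimes h. \tag{4.2}$$
They also show that $WGW'$ is a source of size $\mathfrak s\mathfrak s'$ whenever $W'$ has size $\mathfrak s'$.

**Lemma 6.** For sources $W,W'$ of sizes $\mathfrak s,\mathfrak s'$,
$$\|\partial\mu[GWG]\|\prec\mathfrak s\,\frac{\min(L,r)}r,\qquad\|\partial^2\mu[GWG,GW'G]\|\prec\mathfrak s\mathfrak s'\,\frac{\min(L,r)}r .$$

*Proof.* Define $\nu^0_{z,z'}$ like $\nu_{z,z'}$, but with the corner $G(z,z')$ replaced by zero. Expanding in the corner shows that $\nu^0$ also satisfies Proposition 5.

Derivatives of a determinant in rank-one directions are bordered determinants. Hence
$$\partial^n\mu[GW_1G,\dots,GW_nG]=(-1)^n\int\nu^0_{z,z'}\prod_iW_i(dz_i',dz_i).$$
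Fubini's theorem applies by Hadamard's inequality, because the singularities at the finitely many observation times are integrable.

The two norms are therefore bounded, in the sense of $\prec$, by $\operatorname{tr}(|W|\bar\kappa)$ and by
$$\operatorname{tr}(|W|\bar\kappa)\operatorname{tr}(|W'|\bar\kappa)+\operatorname{tr}(|W|\bar\kappa|W'|\bar\kappa).$$
Here $\operatorname{tr}$ is the integral over the diagonal. Now use (4.1) and (4.2), noting that $\sigma(s,t)$ and $\sigma(t,s)$ are never both singular. ∎

Call $R$ a *bisolution* on $\Omega_j$ if $\mathcal DR=R\mathcal D=0$ in the interior of $\Omega_j^2$. All kernels below are continuous on $\{s\ge t\}$ and on $\{s<t\}$. So identities between them that hold almost everywhere hold everywhere.

Let $\chi_j$ be a smooth cutoff with bounded derivatives, equal to 1 on $\Omega_j$ and supported in $\Omega_{j+1}$.

**Lemma 7.** If $R\prec\mathfrak sH$ is a bisolution on $\Omega_{j+2}$, then $R=GwG$ on $\Omega_j^2$. Here $w$ is a source of size $\mathfrak s$ whose kernel vanishes when either argument lies in $\Omega_j$.

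*Proof.* The $L^1$ norm of $R$ on unit boxes is $O_\prec(\mathfrak s\,h\otimes h)$. The coefficients of $\mathcal D$ and their derivatives are $O(M^2)$. Apply interior parabolic estimates in each variable, on cylinders of radius $1/M$. They show that $R$ is smooth, with derivatives $O_\prec(\mathfrak s\,h\otimes h)$ on $\Omega_{j+1}^2$.

Take $w=\mathcal D\chi_jR\chi_j\mathcal D=[\mathcal D,\chi_j]R[\chi_j,\mathcal D]$. By (2.3), $GwG=\chi_jR\chi_j$. ∎

**Proposition 8.** Uniformly in $\mathcal O$,
$$\Big\|\partial\mu[\dot G]+\frac12\int\big(\partial\mu[G'']+\partial^2\mu[G',G']\big)\,dm\Big\|\prec\frac{\min(L,r)}{r^3}. \tag{4.3}$$
In the constant case, $\|\partial\mu[\dot G]\|\le C_{M,L}\,r^{-3}$.

*Proof.* A hat denotes multiplication by $\chi_7$. The sources $\hat q$ and $\hat q_1$ have size $\eta/r$. The source $W_0=\chi_7\dot V$ has size $r^{-2}$.

*The constant case.* Lemma 4 gives $\dot G\prec H/r^2$, because $(\partial_s+\partial_t)D^{-1}=O(L/r^3)$. By (2.8), $\dot G-GW_0G$ is a bisolution on $\Omega_7$. Lemmas 7 and 6 give the last assertion.

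*The quadratic term in (4.3).* Put $\varphi(t,x)=g_t\operatorname{Ai}(x)$. Both $\mathcal D\varphi$ and $\varphi\mathcal D$ are $O_\prec(g_t/t)$, hence $O_\prec(\eta h/r)$. Define
$$\varphi_1=\varphi-G\widehat{\mathcal D\varphi},\qquad\varphi_2=\varphi-\widehat{\varphi\mathcal D}\,G,\qquad R=-\varphi_1\otimes\varphi_2 .$$
Then $R\prec H$ is a rank-one bisolution on $\Omega_7$. By (2.8) and Lemma 4, $G'-R-G\hat qG$ is a bisolution that is $O_\prec(\eta H/r)$.

By Lemma 7, on $\mathcal O$ the kernel $R$ comes from a source of size 1, and $G'-R$ comes from a source of size $\eta/r$. Determinants are affine along rank-one directions, so $\partial^2\mu[R,R]=0$. Lemma 6 now gives
$$\|\partial^2\mu[G',G']\|\prec\eta\min(L,r)/r^2.$$
Since $\int\eta\,dm=3/(4r)$, the integral of this term satisfies the bound in (4.3).

*The linear terms.* Apply Lemma 7 to $G'-G\hat qG$. It gives $G'=G(\hat q+w)G$ on $\Omega_5^2$, where $w$ has size 1 and vanishes when either argument lies in $\Omega_5$. The source
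$$W_\zeta=\hat q_1+2(\hat qG\hat q+\hat qGw+wG\hat q)$$
has size $\eta/r$. On $\Omega_5^2$ it satisfies
$$W_\zeta G=q_1G+2qG',\qquad GW_\zeta=Gq_1+2G'q.$$
By (2.8), the kernel
$$\dot G+\tfrac12\int G''dm-G\Big(W_0+\tfrac12\int W_\zeta\,dm\Big)G$$
is therefore a bisolution on $\Omega_5$. It is $O_\prec(H/r^2)$ by Lemma 4 and (4.2).

By Lemma 7, on $\mathcal O$ the kernel $\dot G+\frac12\int G''dm$ comes from a source of size $r^{-2}$. Lemma 6 completes the proof. ∎

## 5. Shifting the Airy line ensemble

**Proposition 9.** Let $k(\cdot)$ be nondecreasing with values in $\mathbb N$, and let $t_j\in[T,T+L]$ be finitely many times. Let $F$ be a measurable function of $(\mathcal A_i(t_j))_{j,\ i\le k(t_j)}$ with $|F|\le1$. For every $C^2$ function $Z$,
$$\Big|\frac{d^2}{d\theta^2}\mathbb EF(\mathcal A+\theta Z)\Big|\le C\sum_{n\in\mathbb Z\cap[T-1,T+L+1]}k(n+3)^4\,\|Z\|_{C^2[n-1,n+1]}^2 .$$

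*Proof.* Consider finitely many intervals $J_n=[n-1,n+3]$, with $n$ in one residue class modulo 4. Put $k_n=k(n+3)$.

Let $\mathcal E$ be the ensemble outside $\bigcup_n\{1,\dots,k_n+2\}\times\operatorname{int}J_n$. Let $P$ be the joint law of $\mathcal E$ and the top $k_n$ curves on each $J_n$. By (A1), the different intervals are conditionally independent given $\mathcal E$.

A *direction* is a function $y\in C^2(J_n)$, for some $n$, that vanishes at the endpoints. Put $|y|=k_n^2\|y\|_{C^2}$. Let $\mathsf T_y$ act on laws by adding $y$ to the top $k_n$ curves on $J_n$.

**Step 1: smoothness.** We claim that
$$\|(\mathsf T_{y_1}-1)\cdots(\mathsf T_{y_j}-1)P\|\le C|y_1|\cdots|y_j|\qquad(j\le3). \tag{5.1}$$
Adding a multiple of a parabola writes each direction as a difference of two nonnegative directions of comparable norm. Shifts are commuting isometries, and they can be subdivided. So it suffices to treat directions $\theta_iy_i$ with $y_i\ge0$, $|y_i|\le1$ and $\theta_i\in[0,1]$.

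We realize the three shifts by moving *different numbers of curves*. If $y_i$ lives on $J_n$, put $\nu_i=k_n+i-1$, and let $\mathbf y_i$ add $y_i$ to curves $1,\dots,\nu_i$. On the data described by $P$, this acts as $\mathsf T_{y_i}$. Each nonintersection constraint is now affected by at most one shift.

By (A1) and the Cameron–Martin formula, for any functional $\Xi$ of the ensemble,
$$\mathbb E\,\Xi(\mathcal A+\theta\cdot\mathbf y)=\mathbb E\Big[\Xi\,e_\theta\prod_i\mathbf 1_{E_i(\theta_i)}\Big]. \tag{5.2}$$
Here $E_i(\theta_i)$ is the event that $\mathcal A_{\nu_i}-\mathcal A_{\nu_i+1}>\theta_iy_i$ throughout the interval of $y_i$, and
$$e_\theta=\exp\Big(\sum_i\theta_iY_i-\mathcal Q(\theta)\Big),\qquad Y_i=\frac12\sum_{l\le\nu_i}\int y_i'\,d\big(\mathcal A_l(t)-t^2\big).$$
The quadratic form $\mathcal Q$ is deterministic and has bounded coefficients.

By (A3), (A4) and a Chernoff bound, $\sup_l\mathbb Ee^{\lambda|\mathcal A_l(0)|/l}<\infty$ for every $\lambda$. Integrate by parts in $Y_i$, and use stationarity and Jensen's inequality. It follows that each exponential moment of $Y_i$ is uniformly bounded.

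Put $\Xi_0=\prod_i\cosh(2Y_i)$. Applying (5.2) to $\Xi_0/e_\theta$ gives
$$\mathbb E\Big[\Xi_0\prod_i\mathbf 1_{E_i(\theta_i)}\Big]=\mathbb E\,(\Xi_0/e_\theta)(\mathcal A+\theta\cdot\mathbf y).$$
A shift changes each $Y_i$ by a deterministic linear function of $\theta$ with bounded coefficients. So the right side is smooth in $\theta$, with bounded derivatives. Since $E_i(0)$ is certain, taking mixed differences gives, for every set $S$ of indices,
$$\mathbb E\Big[\Xi_0\prod_{i\in S}\mathbf 1_{E_i(\theta_i)^c}\Big]\le C\prod_{i\in S}\theta_i .$$
By the discrete Leibniz rule, the full mixed difference of $e_\theta\prod_i\mathbf 1_{E_i(\theta_i)}$ is bounded in modulus by
$$C\,\Xi_0\sum_S\prod_{i\notin S}\theta_i\prod_{i\in S}\mathbf 1_{E_i(\theta_i)^c}.$$
Now (5.2) gives (5.1).

The bound (5.1) also holds at every shifted base point. By mollification, on any finite-dimensional space of shifts the shifted law is $C^2$ in total variation norm, with Lipschitz second derivative. The derivatives and the Lipschitz constant obey the bounds in (5.1).

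**Step 2: scores.** Let $|y|=1$. Taylor's formula reads
$$\mathsf T_{\theta y}P=P+\theta P'+\theta^2(P''/2+R_\theta),\qquad\|R_\theta\|\le C|\theta|.$$
The measure $\mathfrak m=P+|P'|+|P''|+\sum_{j\ge0,\pm}|R_{\pm2^{-j}}|$ has bounded mass. Let $\pi$ and $\pi'$ be the densities of $P$ and $P'$ with respect to $\mathfrak m$.

Positivity of $\mathsf T_{\pm2^{-j}y}P$ gives $|\pi'|\le2^j\pi+2^{-j}$ for all $j\ge0$. Hence $|\pi'|\le3\sqrt\pi$.

So for any direction $y$ we have $\partial_yP=\mathcal S_yP$, with $\|\mathcal S_y\|_{L^2(P)}\le C|y|$. The score $\mathcal S_y$ depends only on $\mathcal E$ and the curves on its own interval, and $\mathbb E[\mathcal S_y\mid\mathcal E]=0$.

For directions on different intervals, $\partial_y\partial_{y'}P=\mathcal S_y\mathcal S_{y'}P$. Indeed, given $\mathcal E$, the mixed difference quotient is the product of the two first difference quotients. These converge in conditional total variation, almost surely along a subsequence. This identifies the limit, which exists by Step 1.

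**Step 3: summation.** Let $y_n,y_n'$ be directions on $J_n$. The mixed derivative of $P$ along $\sum y_n$ and $\sum y_n'$ is
$$\sum_n\partial_{y_n}\partial_{y'_n}P+\Big(\sum_n\mathcal S_{y_n}\sum_n\mathcal S_{y_n'}-\sum_n\mathcal S_{y_n}\mathcal S_{y_n'}\Big)P.$$
Scores on different intervals are orthogonal. So this measure has norm at most $C\sum_n(|y_n|^2+|y_n'|^2)$.

Finally, use a partition of unity to write $Z=\sum Z_n$ on $[T,T+L]$, with $Z_n$ supported in $[n-1,n+1]$. Group the terms by $n$ modulo 4. Any two of the four groups are carried by a single family $(J_n)$ as above. Summing the sixteen mixed derivatives proves the claim at $\theta=0$. Shifting $F$ proves it at every $\theta$. ∎

## 6. Upper bounds in Theorem 1

It suffices to treat finite $L\ge1$, since the constants in (a) will not depend on $L$. Fix times $t_j\in[T,T+L]$ and a measurable function $F$ of the configurations in the intervals $I(t_j)$, with $|F|\le1$. For $r\ge T$ put
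$$\mathcal U(r,e)=\mathbb EF\big((\mathcal X_{t_j+r-T}+e_j)_j\big).$$
This function is smooth in $(r,e)$, because the kernel is. When $|e|_\infty\le1$, it depends only on the points in a set $\mathcal O\subset\Omega_1$ as in Section 3. By Lemma 3, $\mathcal U(r,e)\to\mathbb EF(\mathcal A+e)$ as $r\to\infty$, uniformly for $|e|_\infty\le1$.

**Part (b).** Since $d_M$ increases with $M$, we may take $M$ large. Proposition 8 gives $|\partial_r\mathcal U(r,0)|\le C_{M,L}r^{-3}$. Integrating from $T$ to $\infty$ proves the upper bound.

**Part (a).** Put $\ell=\min(L,T)$, and let $\varepsilon>0$ be small. Displaying the dependence of $\Theta$ and $m$ on their parameters, define
$$c_r(t,t')=\int\Theta_{r,\zeta}'(t+r-T)\,\Theta_{r,\zeta}'(t'+r-T)\,m_r(d\zeta).$$
Recall that $G_\theta$ is a kernel for $\mathcal X+\theta\Theta'$. So (4.3) says that, for $|e|_\infty\le1$,
$$\Big|\partial_r\mathcal U+\frac12\sum_{i,j}c_r(t_i,t_j)\,\partial_{e_i}\partial_{e_j}\mathcal U\Big|\le C_\varepsilon\min(L,r)\,r^{-3+\varepsilon}. \tag{6.1}$$

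Let $\mathsf W$ be a white noise with intensity $m_{r'}(d\zeta)\,dr'$, independent of $\mathcal A$. Put
$$Z_r(t)=\int_T^r\!\!\int\Theta'_{r',\zeta}(t+r'-T)\,\mathsf W(dr',d\zeta).$$
This is a continuous Gaussian martingale in $r$ with covariance rate $c_r$.

We have $|\Theta^{(j)}(t)|\le C_j\Theta(t)/t^j$ and $\int\Theta(t)^2dm=1/(4t)$. Hence $\mathbb E|\partial_t^jZ_\infty(t)|^2\le C_jt^{-2}$ for all $j\ge0$. The Sobolev and Doob inequalities give
$$\mathbb E\|Z_\infty\|^2_{C^2[n-1,n+1]}\le\frac C{n^2},\qquad\mathbb P\Big(\sup_{r,j}|Z_r(t_j)|\ge1\Big)\le\frac{C\ell}{T^2}. \tag{6.2}$$

Apply Itô's formula to $\mathcal U\big(r,(Z_r(t_j))_j\big)$, stopped when $\max_j|Z_r(t_j)|$ reaches 1. Let $r\to\infty$. By (6.1) and (6.2),
$$|\mathbb EF(\mathcal X)-\mathbb EF(\mathcal A+Z_\infty)|\le C_\varepsilon\,\ell\,T^{-2+\varepsilon}. \tag{6.3}$$

It remains to remove the shift. Let $k(t)=\lceil t^\varepsilon\rceil$. By (A4),
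$$\mathbb P(\mathcal A_k(0)\ge-\sqrt k)\le e^{-k+Ck^{3/4}}.$$
Combining this with (A2) on a grid of mesh $k^{-3}$ gives $\mathbb P(\sup_{[0,1]}\mathcal A_k\ge1-\sqrt k)\le Ce^{-ck}$. So, except with probability $O_\varepsilon(T^{-2})$, we have $\mathcal A_{k(t)}(t)<-M(t)-1$ for all $t\ge T$.

By this and (6.2), in both $F(\mathcal A+Z_\infty)$ and $F(\mathcal A)$ we may keep only the top $k(t_j)$ points at each time $t_j$. The cost is $O_\varepsilon(\ell T^{-2})$.

For the truncated function, expand to second order in the shift. The first-order term averages to zero, because $Z_\infty$ is symmetric. By Proposition 9 and (6.2), the remainder is at most
$$C\sum_{T-1\le n\le T+L+1}n^{4\varepsilon-2}\le C\ell\,T^{-2+4\varepsilon}.$$
Together with (6.3), this proves the upper bound in (a), since $\varepsilon$ is arbitrary. ∎

## 7. Lower bounds in Theorem 1

Let $x,y\in[0,1]$ and $s,t\in[T,2T]$. Suppose that $\delta=s-t$ is either zero or of modulus at least 1.

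Use the first formula of Lemma 4 in the constant case, where its constants do not depend on $L$. Integrating along $(s+r',t+r')$, $r'\ge0$, gives
$$G=K+\operatorname{Ai}(x)\operatorname{Ai}(y)\big(D^{-1}-\delta^{-1}\big)+O(T^{-2}). \tag{7.1}$$
The middle term is read as zero when $\delta=0$.

By (2.2), $D^{-1}-\delta^{-1}=O(|\delta|T^{-2})$ and $D^{-2}-\delta^{-2}\ge cT^{-2}$. By (2.6), $K=\operatorname{Ai}(x)\operatorname{Ai}(y)/\delta+O(\delta^{-2})$. Therefore, with $z=(s,x)$ and $z'=(t,y)$,
$$
\begin{aligned}
K(z,z')K(z',z)-G(z,z')G(z',z)&=\operatorname{Ai}(x)^2\operatorname{Ai}(y)^2(D^{-2}-\delta^{-2})+O\big(T^{-2}/|\delta|\big)\\
&\ge cT^{-2},
\end{aligned} \tag{7.2}
$$
provided $|\delta|\ge\delta_0$, a large absolute constant. Set $L_0=3\delta_0$.

**Part (b).** Consider the events that $[0,\beta]$ is empty at time $T$ and at time $T+\delta_0$. By the Fredholm series, their covariance is
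$$-\iint_{[0,\beta]^2}G(z,z')G(z',z)\,dx\,dy$$
plus terms with at least three integrations. At these times $G-K=O(T^{-2})$.

So the Pearcey covariance exceeds the Airy covariance by at least $(c\beta^2-C\beta^3)T^{-2}$. Fix $\beta$ small. Then one of the three gap probabilities forming the covariance differs from its Airy value by at least $c'T^{-2}$.

**Part (a).** Let $\ell=\min(L,T)\ge L_0$. Let $N_n$ be the number of points in $[0,1]$ at time $T+n$, minus its Airy mean. Put
$$Y=\ell^{-1/2}\sum_{0\le n\le\ell/3}N_n,\qquad Y'=\ell^{-1/2}\sum_{2\ell/3\le n\le\ell}N_n .$$
By (7.1), their Pearcey means are $O(\sqrt\ell\,T^{-2})$. By (7.2),
$$\mathbb E_{\mathcal X}[YY']-\mathbb E_{\mathcal A}[YY']\ge c\,\ell\,T^{-2}.$$

At these times both kernels are $O(1/(1+|s-t|))$. The $j$-th cumulant of a determinantal counting variable is a fixed linear combination of cyclic integrals of length at most $j$. Each such integral, summed over the times, is $O(\ell\log^{j}\ell)$.

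So under either law, every fixed moment of $Y$ and $Y'$ is bounded by a power of $\log T$. Hölder's inequality gives, for each $j$,
$$c\,\ell\,T^{-2}\le C_j(\log T)^{C_j}\,d_1(T,L)^{1-1/j}.$$
Taking $j$ large proves the lower bound. This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

We use Goldstein's theorem [Go]. It states that any two random sequences in a standard Borel space can be coupled so that, for every $n$, the probability that they differ at some index $\ge n$ equals the total variation distance between their laws from index $n$ on.

Apply it to the sequences whose $n$-th terms are the configurations in $I(t)$ for $t\in\mathbb T\cap[n,n+1)$. Total variation distance on a countable product is the supremum over finite sets of coordinates. So the distance from index $n$ on is at most $d(n,\infty)=n^{-1+o(1)}$. Extend the coupling to the full processes by regular conditional distributions. This proves the first assertion.

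Now fix $k$. Apply (A3), together with (A2) on a grid of mesh $M(n)^{-4}$. The probability that one of $\mathcal A_1,\dots,\mathcal A_k$ leaves $I(t)$ during $[n,n+1]$ is at most
$$C_ke^{-c_kM(n)^3}=C_ke^{-c_k(\log n)^{6/5}}.$$
This is summable in $n$. The Borel–Cantelli lemma gives the second assertion. ∎
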